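\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tg}{\mathfrak t}
\newcommand{\Rr}{\mathcal R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Ergodic Tunneling in an Amplitude-Modulated Laser Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a particle in a double well, reduced to any finite number $d$ of levels, in a laser field with a sinusoidally modulated amplitude. Without the rotating wave approximation, we prove that this three-line field can destroy quasi-periodic tunneling completely. The evolution operator is then equidistributed in $SU(d)$, the ground-state occupation $N_0$ has the probability density $(d-1)(1-N_0)^{d-2}$, and its fluctuations have a singular continuous power spectrum. For $d=2$ and modulation below an explicit bound, this holds for a residual set of values of the bias and the modulation frequency. For every $d$ it occurs arbitrarily close to any monochromatically driven system. Earlier genericity theorems vary the forcing in an infinite-dimensional space. Here the pulse shape is fixed and only $d$ numbers are varied.
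\end{abstract}

\maketitle

{\bf 1.} A monochromatic field makes a system with finitely many levels move quasi-periodically, and much of the theory of driven tunneling rests on this fact, \cite{gh}. Golo and Volkov, \cite{gv}, integrated the Schr\"odinger equation for a rectangular double well in a resonant field modulated at about the Rabi frequency. They saw the reconstructed torus break up and the twin peaks in the distribution of $N_0$ collapse, and they interpreted this as chaotic tunneling. A similar numerical claim for a two-level atom, \cite{pdg}, had been disputed, \cite{bm}. A finite record cannot decide whether such motion is irregular or merely has one more frequency.

Rigorous results exist in both directions. Blekher, Jauslin and Lebowitz, \cite{bjl}, proved stability of point spectrum and gave examples with continuous spectrum. For Diophantine frequencies and small analytic forcing, Krikorian, \cite{kri}, proved quasi-periodicity for almost every member of a one-parameter family. Unique ergodicity, on the other hand, is topologically generic. This was shown by Eliasson, \cite{eli}, for analytic $SO(3)$ systems near constants, and refined by Karaliolios, \cite{kar}; see \cite{afk} for smooth constructions on other groups. Nerurkar and Sussmann, \cite{ns}, proved generic ergodicity for continuous forcing of a prescribed matrix form, including the Rabi oscillator. These genericity theorems perturb the forcing \emph{function}, so they do not apply to a pulse with three spectral lines.

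In the physics literature, equidistribution of the evolution operator is called complete unitary ergodicity. It is known for discontinuous Fibonacci drives, \cite{fib}, and for designed Hamiltonians with $d^2-2$ frequencies, \cite{hse}. It requires at least $d(d-1)$ frequencies when a basis of quasi-energy states exists, \cite{hse}. Recent work constructs $m$-tone qubit drives that reproduce $2m-3$ moments, \cite{plr}, and classifies drives by their invariant subspaces, \cite{yb}.

In this letter we prove that the two-frequency pulse of \cite{gv} already suffices, for every $d$. To our knowledge, unique ergodicity has not been established before for such a pulse, even for two levels. The difficulty is that we cannot add a harmonic to the field to create a resonance. We must show that the given field produces resonances of arbitrarily high order, and that they act at all phases of the modulation at once.

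\medskip
{\bf 2.} Take the carrier period as the unit of time, so that $\Omega=2\pi$, and let $\alpha=\omega/\Omega$, where $\omega$ is the modulation frequency. The vector potential is
$$
 {\cal A}(t)=A\,w(\tau+t,\theta+\alpha t),\qquad
 w(\tau,\theta)=(1-\epsilon\sin2\pi\theta)\sin2\pi\tau ,
$$
with phases $\tau,\theta\in\T=\mathbb R/\Z$. Up to a scalar, the Hamiltonian $H_0-{\cal A}\hat p$ of \cite{gv} equals
\begin{equation}
 H=e^{i{\cal A}\hat x}H_0\,e^{-i{\cal A}\hat x},            \label{H}
\end{equation}
which is gauge equivalent to $H_0+\dot{\cal A}\hat x$. We study (\ref{H}) with $H_0$ and $\hat x$ replaced by traceless Hermitian $d\times d$ matrices. In the eigenbasis of the coordinate,
$$
 \hat x={\rm diag}(x_1,\dots,x_d),\qquad H_0=b+\Delta W .
$$
Here $b$, the matrix of on-site energies, lies in the space $\tg$ of real traceless diagonal matrices. The matrix $W$ has zero diagonal, and $\Delta$ is the tunneling strength. We assume that the $x_j$ are distinct and that $W_{jk}\ne0$ for $j\ne k$. For $d=2$ this is the usual biased two-level model. In that case $\hat p=i[H_0,\hat x]$ has the transition element $\kappa=|\langle0|\hat p|1\rangle|=|\Delta W_{12}(x_1-x_2)|$.

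The propagator $U_t$ defines the flow $(\tau,\theta,g)\mapsto(\tau+t,\theta+\alpha t,U_tg)$ on $\T^2\times SU(d)$. Call $\mu=(b,\alpha)$ \emph{chaotic} if Haar measure is the only invariant probability measure of this flow, and the spectrum of the flow on the orthogonal complement of $L^2(\T^2)$ is purely singular continuous.

At a chaotic point every orbit is equidistributed, so $\psi(t)$ is uniformly distributed on the unit sphere. Hence, for \emph{all} initial states and phases, the visiting frequencies of $N_0=|\langle0|\psi\rangle|^2$ exist and have the density
\begin{equation}
 \xi(N_0)=(d-1)(1-N_0)^{d-2}.                               \label{xi}
\end{equation}
The time autocorrelation of $N_0-1/d$ exists and is the Fourier transform of a singular continuous measure. In particular, $N_0(t)$ is not almost periodic.

Let $G(\theta)$ be the propagator over one carrier period, starting at $\tau=0$. For a matrix function $F$ over a shift $\beta$, write
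$$F_n(\theta)=F(\theta+(n-1)\beta)\cdots F(\theta).$$
\emph{Conjugation} by $B$ replaces $F(\theta)$ by $B(\theta+\beta)^{-1}F(\theta)B(\theta)$. For $\alpha=p/q$, always in lowest terms, $G_q(\theta)$ is the Floquet matrix. If its eigenvalues $e^{i\lambda_j}$ are simple for all $\theta$, the conditions
$$\lambda_1<\dots<\lambda_d<\lambda_1+2\pi,\qquad \textstyle\sum_j\lambda_j=0$$
define an analytic function $\lambda(\theta,b)\in\tg$. It has period $1/q$ in $\theta$, because $G_q(\theta+\alpha)$ is similar to $G_q(\theta)$. Call such a point $(b,p/q)$ \emph{regular} if
$$\bar\lambda(b)=\int_0^1\lambda(\theta,b)\,d\theta$$
has an invertible differential at $b$. Let $\Rr$ be the set of regular points.

\medskip\noindent
{\bf Theorem.} {\it Fix $d\ge2$, $\hat x$, $W$ and $\epsilon>0$. Exclude countably many values of $A$ and, for each remaining $A$, countably many values of $\Delta$. Then:

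(i) The closure $\overline\Rr$ has no isolated points, and it has a dense $G_\delta$ subset consisting of chaotic points.

(ii) If $d=2$ and
\begin{equation}
 8\epsilon|A|\kappa<\Omega ,                                 \label{weak}
\end{equation}
then $\overline\Rr$ is the whole $(b,\alpha)$-plane. Thus chaotic points are residual in that plane.

(iii) For every $d$, any prescribed nonempty open set of points $(b,\alpha)$ meets $\Rr$ if $\epsilon$ is below a positive threshold, locally uniform in $A$ and $\Delta$. It then contains uncountably many chaotic points.}
\medskip

The proof uses successive rational approximations, in the manner of Anosov and Katok, \cite{ak}. The idea that repeated resonant rotations of the eigenvectors produce ergodicity is Eliasson's, \cite{eli}. Its expression through vectors fixed by a maximal torus follows \cite{kar}. Lemmas 1, 4 and 5 supply these rotations without changing the pulse shape.

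\medskip
{\bf 3.} We first show that crossings of quasi-energies are avoided. Analytic continuation in a coupling constant is a familiar way to open gaps in Hill's equation, cf.\ \cite{sim}.

\medskip\noindent
{\bf Lemma 1.} {\it Outside exceptional sets of $A$ and $\Delta$ as in the Theorem, the following holds for every $p/q$. There is a real $\theta_0$ such that the real analytic set $\Sigma$ of those $b\in\tg$ for which $G_q(\theta_0)$ has a multiple eigenvalue has codimension at least two (so it is empty if $d=2$). For $d=2$, a bounded interval contains only finitely many $b$ at which $G_q(\theta)$ has a multiple eigenvalue for some real $\theta$.}

\medskip\noindent{\it Proof.}
The function $w$ has a single global maximum on $\T^2$. Choose $\theta_0$ so that the simple closed orbit $(t,\theta_0+pt/q)$, $0\le t<q$, passes through it. For $j\neq k$ and $m\in\Z$, put
$$
 c_{jkm}(A)=\frac1q\int_0^q e^{iA(x_j-x_k)w(t,\theta_0+pt/q)}\,e^{2\pi imt/q}\,dt .
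$$
This entire function of $A$ is not identically zero. Indeed, as $iA(x_j-x_k)\to+\infty$, the first exponential becomes a positive weight that concentrates at one point. We exclude all zeros of all these functions.

Consider a line $b=b^0+\beta v$, where $v\in\tg$ has distinct integer entries. Let ${\cal D}(\beta,\Delta)$ be the discriminant of the characteristic polynomial of $G_q(\theta_0)$. It is entire. At $\Delta=0$ it vanishes where $q(b_j-b_k)\in2\pi\Z$ for some $j\ne k$. For generic $b^0$, no two pairs $\{j,k\}$ satisfy this at the same $\beta$. Fix a countable dense family of such lines.

The eigenvalues of $G_q$ are $e^{-iqE}$, where $E$ runs through the eigenvalues of ${\cal K}=-i\partial_t+H$ on $q$-periodic functions. Let $Y(t)$ be the off-diagonal solution of $[v,Y]=b-H$. For large complex $\beta$,
\begin{equation}
 (1+Y/\beta)^{-1}{\cal K}\,(1+Y/\beta)=-i\partial_t+b+O(1/|\beta|),   \label{large}
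\end{equation}
uniformly for real $\theta$ and bounded complex $\Delta$ and $b^0$. The operator $-i\partial_t+b$ is normal. There are arbitrarily large squares in the $\beta$-plane on whose boundaries the $b_j$ stay a fixed distance apart modulo $2\pi/q$. By (\ref{large}), given $L$, we have ${\cal D}\neq0$ on these boundaries for $|\Delta|<L$ once the square is large enough. The zeros inside are therefore the roots of a monic polynomial in $\beta$ whose coefficients are holomorphic in $|\Delta|<L$.

At $\Delta=0$ each root $\beta_*$ is double. Near it, degenerate perturbation theory gives the squared difference of the two colliding eigenvalues of ${\cal K}$ as
$$
 (v_j-v_k)^2(\beta-\beta_*)^2+4|W_{jk}c_{jkm}|^2\Delta^2+O(|\beta-\beta_*|^3+|\Delta|^3).
$$
So all roots are simple for small $\Delta\ne0$. By analyticity they are simple for all but countably many $\Delta$ in the disc. We exclude these values for all integers $L$, all squares, all chosen lines and all $p/q$.

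For real parameters, ${\cal D}=\pm\prod_{j<k}4\sin^2[(\lambda_j-\lambda_k)/2]$ has constant sign, so a real zero would be multiple. Thus $\Sigma$ misses a dense family of lines and contains no hypersurface.

For $d=2$, let $\theta$ vary as well. The discriminant of the monic polynomial is analytic on $\T$ and nonzero at $\theta_0$. So only finitely many $\theta$ give real roots, and each gives finitely many.
\eop

{\bf 4.} Next we describe the motion near a rational frequency. Write
$$F^*(\theta,z,\eta)=F(\bar\theta,\bar z,\bar\eta)^\dagger .$$
Call $F$ \emph{admissible} if it is holomorphic on a domain symmetric under complex conjugation, $\det F=1$, and $F^*=F^{-1}$. The next lemma is a discrete form of the standard adiabatic expansion, \cite{nen}.

\medskip\noindent
{\bf Lemma 2.} {\it Let $F(\theta,z,\eta)=F(\theta+p,z,\eta)$ be admissible and bounded by $L$ for $|\im\theta|,|\eta|<1/L$ and $z$ in some domain. Suppose that $F^0=F|_{\eta=0}$ is block diagonal, and that the blocks of $F^0_q$, formed over the shift $p/q$, have spectra at least $1/L$ apart. Put $\delta=\sup\|F-F^0\|$.

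Then, for $|\im\theta|,|\eta|<c$, an admissible $B=1+O(\delta\eta)$ conjugates $F$ over the shift $p/q+\eta$ to $D+O(\eta^{20})$, where $D=F^0+O(\delta\eta)$ is admissible and block diagonal. Periods in $\theta$ are preserved. The constants depend only on $L$, $q$ and $d$.}

\medskip\noindent{\it Proof.}
Suppose that $F$ has been conjugated to $D\exp(\eta^lY+O(\delta\eta^{l+1}))$, with $Y(\theta,z)=-Y^*=O(\delta)$. This holds initially with $l=1$. Absorb the block diagonal part of $Y$ into $D$. Conjugation by $\exp(\eta^lK)$ adds $(1-{\cal L})K$ to $Y$, where
$${\cal L}K=(F^0)^{-1}K(\theta+p/q)F^0 .$$
Since ${\cal L}^qK=(F^0_q)^{-1}KF^0_q$, the operator $1-{\cal L}$ has the bounded inverse $(1+\dots+{\cal L}^{q-1})(1-{\cal L}^q)^{-1}$ on off-block matrices. So a unique off-block $K=O(\delta)$ removes $Y$, and uniqueness gives $K^*=-K$. Repeat up to $l=19$, shrinking the domain in $\theta$ and $\eta$ at each step.
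\eop

From now on $Q$ is a large integer and $\rho=1/Q$. The constants $c>0$ and those in $O(\cdot)$ do not depend on $Q$, or on the integer $n$ chosen later. The symbol $o(1)$ refers to $Q\to\infty$, uniformly in $\theta$. All matrix functions have period one in $\theta$.

We shall use the following consequence of Lemma 2.

\smallskip
(S) {\it Let $C=C^\circ(z)+O(\rho^7)$ be admissible for $|\im\theta|,|\zeta|<c\rho$, where $C^\circ$ is bounded, admissible and diagonal, with entries grouped into uniformly separated clusters. After decreasing $c$, an admissible matrix $1+O(\rho^7)$ conjugates $C$ over the shift $\zeta$ to an admissible block diagonal matrix $C^\circ+O(\rho^7)$, with an error $O(\zeta^{10})$ for $0\le\zeta\le\rho^2$.}
\smallskip

To see this, let $P_a$ be the Riesz projections of $C|_{\zeta=0}$ and $P_a^\circ$ those of $C^\circ$. Put $T=\sum_aP_aP_a^\circ$. Conjugation by $T(T^*T)^{-1/2}$, normalized to determinant one, makes $C|_{\zeta=0}$ block diagonal. Now apply Lemma 2 with $p/q=0/1$ in the variables $\theta/\rho$ and $\zeta/\rho$, and note that $(\zeta/\rho)^{20}\le\zeta^{10}$.

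\medskip\noindent
{\bf Lemma 3.} {\it Suppose that at $(b_1,p/q)$ the matrix $G_q(\theta)$ has simple spectrum for all real $\theta$. Let $Pq-pQ=1$, $\alpha=(P+\zeta)/Q$ and $\eta=\alpha-p/q$. There are an analytic $\tg$-valued function $\bar\phi(b,\eta)$, independent of $Q$, with $q\bar\phi(b,0)=\bar\lambda(b)$ modulo $2\pi$, and an admissible $B$, such that
\begin{equation}
 C:=B(\theta+\zeta)^{-1}G_Q(\theta)B(\theta)=e^{iQ\bar\phi(b,\eta)}+O(\rho^7)   \label{nf}
\end{equation}
for $|\im\theta|,|\zeta|<\rho$ and complex $b=b_1+O(\rho)$. For real arguments, the columns of $B$ are, up to phases and $O(\rho)$, the unit eigenvectors of $G_q(\theta)$ at $(b_1,p/q)$.}

\medskip\noindent{\it Proof.}
Complex line bundles over the circle are trivial. So $G_q(\theta)$ has a periodic analytic eigenframe in $SU(d)$ for $b$ near $b_1$. In this frame $G$ is diagonal at $\eta=0$. Its entries have winding number zero, since the product of $q$ translates of an entry is $e^{i\lambda_j}$. Lemma 2 therefore conjugates $G$ to $e^{i\phi(\theta,b,\eta)}+O(\eta^{20})$, with $\phi$ periodic and analytic. Let $\bar\phi$ be its mean over $\theta$.

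Here $\eta=(1/q+\zeta)/Q=O(\rho)$. For $0<|k|\le\sqrt Q$, the distance from $k\alpha$ to $\Z$ is at least $1/(2Q)$. The sum
$$
 \Psi=\sum_{0<|k|\le\sqrt Q}\frac{\hat\phi_k\,e^{2\pi ik\theta}}{e^{2\pi ik\alpha}-1}
$$
is real for real arguments, and its first derivatives in $\theta$, $b$ and $\zeta$ are $O(Q)$. So $e^{\pm i\Psi}$ is bounded when the imaginary parts of these variables are $O(\rho)$. The omitted Fourier tail of $\phi$ is $O(e^{-c\sqrt Q})$. A further conjugation by $e^{i\Psi}$ thus gives $e^{i\bar\phi}+O(\rho^{20})$. Since $\im\bar\phi=O(\rho)$, multiplying $Q$ such factors gives (\ref{nf}).
\eop

If $(b_1,p/q)$ is regular, we can replace $b$ by the coordinate $z=Q\bar\phi(b,\eta)-2\pi k$. Here $k\in\tg$ has integer entries, chosen so that $z$ is bounded at $b_1$. By the inverse function theorem, any fixed bounded complex range of $z$ corresponds to $b=b_1+O(\rho)$. On such a range
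\begin{equation}
 C(\theta,z,\zeta)=e^{iz}+O(\rho^7).                         \label{z}
\end{equation}

\medskip
{\bf 5.} Lemma 1 gives no lower bound on the gap at an avoided crossing. The gap may be much smaller than the variation of the levels with $\theta$, and then the states are mixed only for a tiny set of phases. The following lemma shows that a suitable detuning of the modulation frequency mixes them at \emph{every} phase.

We need one elementary fact, which follows by estimating Fourier coefficients.

\smallskip
(F) {\it Let $n\ge\rho^{-2}$. A function of period $1/n$ that is holomorphic and $O(ne^{O(n\rho^7)})$ for $|\im\theta|<c\rho$ is constant on the real axis up to $O(e^{-c\sqrt n})$.}

\medskip\noindent
{\bf Lemma 4.} {\it Fix $0<r\le1$. Let the $2\times2$ matrix $\hat C(\theta,s,\zeta)=e^{is\sigma_z}+O(\rho^7)$ be admissible for $|s|<r$ and $|\im\theta|,|\zeta|<c\rho$. Suppose that for some real $\theta_0$ we have $\hat C(\theta_0,s,0)\ne1$ for all real $s$.

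If $Q$ is large, there are a multiple $n>Q^2$ of $Q$ and a real $s$, $|s|<r/2$, with the following property. For $\zeta=1/n$ and all real $\theta$, the eigenvalues of $\hat C_n(\theta)$ are at least $cn^{-3}$ apart, and its unit eigenvectors satisfy $|\langle u,\sigma_zu\rangle|=2^{-1/2}+o(1)$.}

\medskip\noindent{\it Proof. Choice of $n$.}
Write
$$\hat C=\begin{pmatrix}a&-g^*\\ g&a^*\end{pmatrix}.$$
On the annulus $r/64<|s|<r$ the numbers $e^{\pm is}$ are uniformly separated, so (S) applies. The slope $m=O(\rho^7)$ of the first column of the conjugating matrix is holomorphic there. For $0\le\zeta\le\rho^2$ it satisfies
\begin{equation}
 a\,m(\theta+\zeta)-a^*m(\theta)=g+g^*m(\theta)\,m(\theta+\zeta)+O(\zeta^{10}).   \label{ric}
\end{equation}
Split its Laurent series in $s$ as $m=m_++m_-$, where $m_-$ contains the negative powers. Then $m_+=O(\rho^7)$ for $|s|\le3r/4$, and $m_-=O(\rho^7)$ for $|s|\ge r/32$. Conjugate $\hat C$ by
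$$
 (1+m_+m_+^*)^{-1/2}\begin{pmatrix}1&-m_+^*\\ m_+&1\end{pmatrix}=1+O(\rho^7).
$$
The result $\tilde C=e^{is\sigma_z}+O(\rho^7)$ is admissible on the whole disc $|s|<3r/4$. Its entries $\tilde a,\tilde g$ satisfy (\ref{ric}) with the slope
$$\tilde m=\frac{m_-}{1+m_+^*m}.$$
Define $h=h^*=s+O(\rho^7)$ by $\tilde a/\tilde a^*=e^{2ih}$, and put
$$
 \Gamma(\zeta)=\max\{|m_-(\theta,s,\zeta)|:\ \theta\in\T,\ |s|=r/2\}.
$$

We claim that $\Gamma(0)>0$. Otherwise $\tilde m=0$ at $\zeta=0$, where (\ref{ric}) is exact. Then $\tilde g=0$ on the disc, so $\tilde C=e^{ih\sigma_z}$. But $h(\theta_0,s,0)$ has a real zero, and there $\hat C=1$, contrary to the hypothesis.

Hence there is a smallest multiple $n\ge Q^2$ of $Q$ with $\Gamma(1/n)\ge n^{-3}$. Since $\Gamma=O(\rho^7)$, we have $n>Q^2$. By Cauchy's estimate, $\Gamma$ has Lipschitz constant $O(\rho^6)$. Minimality of $n$ gives $\Gamma(1/n)\le(n-Q)^{-3}+O(\rho^5n^{-2})$. Fix $\zeta=1/n$ and write $\Gamma=\Gamma(1/n)$. Then
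\begin{equation}
 n^{-3}\le\Gamma,\qquad n^2\Gamma=O(\rho^2).                 \label{win}
\end{equation}

\smallskip\noindent{\it A resonance with coupling at least $c\Gamma$.}
Let $\theta$ be real. Equation (\ref{ric}) for $\tilde m$ gives $\tilde g=O(\Gamma)$ on $|s|=r/2$. By the maximum principle, $\tilde g$ and $\tilde g^*$ are $O(\Gamma)$ for $|s|\le r/2$. The three-circles theorem, applied between the radii $r/32$ and $r/2$, gives $m_-=O(\Gamma^{3/4})$ for $r/4\le|s|\le r/2$.

Put $\theta^{(l)}=\theta+l/n$. The linear equation $\tilde a\,y(\theta+\zeta)-\tilde a^*y(\theta)=\tilde g$ has the periodic solution
$$
 y=\frac{S}{1-e^{-2i\Phi}},\qquad
 \Phi=\sum_{l=0}^{n-1}h(\theta^{(l)}),\qquad
 S=\sum_{l=0}^{n-1}\frac{\tilde g(\theta^{(l)})}{\tilde a(\theta^{(l)})}
   \exp\Big(-2i\sum_{l<l'<n}h(\theta^{(l')})\Big).
$$
Since $h$ is real for real $s$ and $\partial_sh=1+O(\rho^7)$, every $\im h(\theta^{(l)})$ has the sign of $\im s$. This has two consequences. First, the points $s_\nu$ where $\Phi\in\pi\Z$ are real and are spaced by $(\pi+o(1))/n$; they are at most simple poles of $y$. Second, every exponential in $S$ is bounded by $\max(1,|e^{-2i\Phi}|)$. So, at distance at least $c/n$ from the $s_\nu$, the solution operator of the linear equation has supremum norm $O(n)$.

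Let the maximum defining $\Gamma$ be attained at $(\theta_1,s')$. Choose a circle $\gamma$ about $0$, of radius between $r/4$ and $r/3$, at distance at least $c/n$ from the points $s_\nu$ belonging to $\theta_1$. On $\gamma$, the function $\tilde m$ solves the linear equation up to $O(\Gamma^{5/2}+n^{-10})$. By (\ref{win}), $\tilde m=y+o(\Gamma)$ there. Also $m_-=(1+m_+^*m_+)\tilde m+O(\Gamma^{3/2})$. Cauchy's formula at $\theta_1$ now gives
$$
 m_-(s')=\frac1{2\pi i}\oint_\gamma\frac{m_-(s)\,ds}{s'-s}
        =\frac1{2\pi i}\oint_\gamma\frac{(1+m_+^*m_+)\,y\,ds}{s'-s}+o(\Gamma).
$$
The left side has modulus $\Gamma$. The last integral is a sum of $O(n)$ residues, each of size $O(|S(\theta_1,s_\nu)|/n)$. Hence at one of the poles, say $s_*$,
$$
 S_*:=|S(\theta_1,s_*)|\ge c\Gamma .
$$
Also $S_*=O(n\Gamma)=o(1)$.

\smallskip\noindent{\it Tuning.}
For real $\theta$ and $s$, expand $\tilde C_n$ to first order in $\tilde g$, using $|\tilde a|^2=1-|\tilde g|^2$:
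\begin{equation}
 \tilde C_n=\begin{pmatrix}e^{i\Phi}&-e^{-i\Phi}\bar S\\ e^{i\Phi}S&e^{-i\Phi}\end{pmatrix}+O(n^2\Gamma^2).  \label{mon}
\end{equation}
The error is $o(S_*)$ by (\ref{win}). Take $s=s_*+S_*/n$. Since $\partial_sS=O(n^2\Gamma)$, at $\theta_1$ we have $|S|=S_*(1+o(1))$, and $\Phi=S_*(1+o(1))$ modulo $\pi$.

Write $\tilde C_n=\pm(\cos\vartheta+i\sin\vartheta\;{\bf e}\cdot\vec\sigma)$, with $|{\bf e}|=1$ and $0\le\vartheta\le\pi/2$. At $\theta_1$, equation (\ref{mon}) gives
\begin{equation}
 \sin\vartheta=\sqrt2\,S_*(1+o(1)),\qquad e_z\sin\vartheta=S_*(1+o(1)).   \label{axis}
\end{equation}
Both $\Phi$ and ${\rm tr}\,\tilde C_n$ satisfy the hypotheses of (F), and $S_*\ge cn^{-3}$. Constancy of the trace extends the first relation in (\ref{axis}) to all $\theta$. Constancy of $\Phi$, together with (\ref{mon}), extends the second. Thus $e_z=2^{-1/2}+o(1)$ and $\sin\vartheta\ge cn^{-3}$ for all $\theta$. Undoing the conjugation by $1+O(\rho^7)$ proves the lemma.
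\eop

{\bf 6.} We can now rotate any two Floquet states through a fixed angle by an arbitrarily small change of the parameters. For a regular $\mu$, let $B_\mu(\theta)\in SU(d)$ be a matrix of unit eigenvectors of the Floquet matrix. Let $R_{jk}$ be the real rotation through $\pi/8$ in the $(j,k)$ coordinate plane.

\medskip\noindent
{\bf Lemma 5.} {\it For each regular $\mu=(b_1,p/q)$ and each $j\ne k$, there are regular points $\mu'\to\mu$, with frequencies different from $p/q$, such that
$$B_{\mu'}(\theta)=B_\mu(\theta)\,t_1R_{jk}t_2+o(1)$$
for a suitable ordering of the columns. Here $t_1,t_2$ are diagonal unitary matrices that may depend on $\theta$ and $\mu'$.}

\medskip\noindent{\it Proof.}
Use (\ref{z}). Choose a real $z^\circ$ with $z^\circ_j=z^\circ_k$, all other pairs of entries being separated modulo $2\pi$, uniformly in $Q$. Apply Lemma 1 at the frequency $P/Q$. Since $\Sigma$ has codimension at least two, we can choose $z^\circ$ so that, at $\zeta=0$, the real segment
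$$z=z^\circ+s\,(|j\rangle\langle j|-|k\rangle\langle k|),\qquad |s|<r,$$
misses it. Here $r$ is small and fixed.

Apply (S) near $z^\circ$, with $\{j,k\}$ as the only cluster of more than one element, and let $D$ be the block diagonal matrix obtained. Write its $(j,k)$ block as $e^{i\chi}\hat C$, where $\det\hat C=1$ and $\chi=(z_j+z_k)/2+O(\rho^7)$. The block diagonalization is exact at $\zeta=0$, so $\hat C$ satisfies the hypotheses of Lemma 4. Take $n$ and $s$ from that lemma.

The frequency $\alpha'=(Pn+1)/(Qn)$ is in lowest terms, because $Q$ divides $n$. Its Floquet matrix is $G_{Qn}=BC_nB^{-1}$. Moreover, $C_n$ is similar, through a matrix $1+O(\rho^7)$, to $D_n+O(n^{-9})$.

If $d>2$, we must also separate the other eigenvalues. Fix $v\in\tg$ whose only equal entries are $v_j=v_k$, and replace $z$ by $z+tv$ with $0\le t\le n^{-5}$. This changes $\hat C_n$ by $o(n^{-3})$, so the conclusion of Lemma 4 persists. The eigenphases of $D_n$ move with the velocities $n(v_a+O(\rho^7))$. Hence, at one chosen $\theta$, some $t$ puts all their differences, other than that of the pair, at distance at least $cn^{-4}$ from $2\pi\Z$. By (F), applied to the traces and determinants of the blocks, the same holds at every $\theta$.

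These gaps dominate the error $O(n^{-9})$. So $C_n$ has simple spectrum, and its eigenvectors $u_a(\theta)$ are within $o(1)$ of those of $D_n$. Since $\cos^2(\pi/8)-\sin^2(\pi/8)=2^{-1/2}$, Lemmas 3 and 4 give the stated form of $B_{\mu'}$. Clearly $\mu'\to\mu$ as $Q\to\infty$.

It remains to check regularity. First-order perturbation theory gives
$$
 d\lambda_a(\theta)=\sum_{l=0}^{n-1}\big\langle u_a,\,-iC^{-1}dC\;u_a\big\rangle\Big|_{\theta+l/n},
 \qquad -iC^{-1}dC=dz+O(\rho^7|dz|).
$$
The squared moduli of the components of $u_a(\theta)$ are close to those of one column of $R_{jk}$. By continuity it is the same column for all $\theta$. So, up to the order of its rows, $n^{-1}\partial\bar\lambda/\partial z$ tends to the matrix of squared entries of $R_{jk}$. That matrix is invertible and preserves $\tg$.
\eop

{\bf 7.} We prove part (i). By Lemma 5, $\overline\Rr$ has no isolated points, and the points with a given rational $\alpha$ are nowhere dense in it. So $\alpha$ is irrational on a residual subset of $\overline\Rr$.

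Let $\Pi$ be a nontrivial irreducible unitary representation of $SU(d)$ on a space $V$. On $L^2(\T,V)$ define the unitary operator
$$({\cal U}_\mu f)(\theta)=\Pi(G(\theta))^{-1}f(\theta+\alpha),$$
and let $E_\mu$ project onto its fixed vectors. The mean ergodic theorem gives
$$
 \|E_\mu f\|=\inf_n\Big\|\frac1n\sum_{l<n}{\cal U}_\mu^lf\Big\| .
$$
As ${\cal U}_\mu$ is strongly continuous in $\mu$, this function of $\mu$ is upper semicontinuous. Its restriction to $\overline\Rr$ is therefore continuous at a residual set of points. Using a countable dense set of $f$, we obtain a residual set of points $\mu_0$ at which continuity holds for all $f$ and all $\Pi$. We claim that $E_{\mu_0}=0$ at each of them.

Suppose instead that $E_{\mu_0}f=f$ with $\|f\|=1$. For small $\delta>0$, we have $\|E_\mu f\|^2\ge1-\delta$ on a neighborhood ${\cal O}$ of $\mu_0$ in $\overline\Rr$. Let $Z$ project $V$ onto the vectors fixed by all diagonal matrices. For regular $\mu$, let $Z_\mu$ be multiplication by $\Pi(B_\mu)Z\,\Pi(B_\mu)^{-1}$. Then
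\begin{equation}
 \|Z_\mu f\|^2\ge1-\delta\qquad\mbox{for all }\mu\in{\cal O}\cap\Rr.   \label{Zf}
\end{equation}
Indeed, by regularity, no nontrivial character of the diagonal torus is constant on $e^{i\lambda(\theta,b)}$. By analyticity, for almost all nearby $b$ and almost all $\theta$, the powers of $G_q(\theta)$ are dense in the maximal torus containing it. A fixed vector of ${\cal U}_\mu$ is pointwise fixed by $\Pi(G_q(\theta))$, so $E_\mu\le Z_\mu$ for these $b$. Continuity of $Z_\mu$ in $b$ gives (\ref{Zf}).

Fix $\mu\in{\cal O}\cap\Rr$ and put $f_0=Z_\mu f$, so that $\|f-f_0\|\le\sqrt\delta$. Let $u(\theta)=\Pi(B_\mu)^{-1}f_0(\theta)\in ZV$. Apply (\ref{Zf}) to the points $\mu'$ of Lemma 5. The diagonal factors drop out, and in the limit $\mu'\to\mu$ we obtain
\begin{equation}
 \int_0^1\sum_{j<k}\Big(\|u\|^2-\|Z\,\Pi(R_{jk})^{-1}u\|^2\Big)\,d\theta=O(\sqrt\delta).   \label{form}
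\end{equation}
The integrand is a positive definite quadratic form on $ZV$. For if it vanishes at $u$, then $u$ is fixed by the diagonal torus and by its conjugates under all the $R_{jk}$. These tori generate $SU(d)$, so $u=0$. The left side of (\ref{form}) is therefore at least $c_\Pi(1-\delta)$ with $c_\Pi>0$. This is a contradiction for small $\delta$. (If $Z=0$, then (\ref{Zf}) is already one.)

By the Peter--Weyl theorem, the map $(\theta,g)\mapsto(\theta+\alpha,G(\theta)g)$ is thus ergodic for Haar measure on a residual subset of $\overline\Rr$. By Furstenberg's theorem, \cite{fur}, a compact group extension of a uniquely ergodic map is uniquely ergodic if the product measure is ergodic. Our flow is the suspension of this map, so it too is uniquely ergodic.

Next, an eigenfunction of the flow orthogonal to $L^2(\T^2)$ would give, for some nontrivial $\Pi$, a nonzero $f\in L^2(\T^2,V)$ with
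$$\Pi(U_t)f(\tau,\theta)=e^{i\nu t}f(\tau+t,\theta+\alpha t).$$
Then $\Pi(g)^{-1}ff^\dagger\Pi(g)$ is invariant under the flow. By ergodicity it is constant, and by Schur's lemma it is scalar. This is impossible for a matrix of rank one, since $\dim V>1$. So the spectrum on the complement of $L^2(\T^2)$ is continuous. In particular, there are no quasi-energy states.

Finally, for each integer $l\geq1$, consider the open set of those $\mu$ for which some $n>l$ satisfies
$${\rm dist}(n\alpha,\Z)<1/l,\qquad \max_\theta\|G_n(\theta)-1\|<1/l .$$
Its intersection with $\overline\Rr$ is dense in $\overline\Rr$. To see this, take $\zeta=0$ in (\ref{z}), and a small fixed real $z$ with distinct entries. For large $Q$ this point is regular and satisfies both inequalities with $n=Q$. Hence, on a residual set, the flow tends uniformly to the identity along a sequence of times going to infinity. By the Riemann--Lebesgue lemma it has no absolutely continuous spectrum. This proves (i).

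\medskip
{\bf 8.} To prove (ii), let $d=2$ and write ${\rm tr}\,G_q=2\cos\lambda$ with $\lambda\in[0,\pi]$. Duhamel's formula gives, for all real $b$ and $\alpha$,
$$
 \|\partial_\theta G\|\le|A|\kappa\int_0^12\pi\epsilon|\sin2\pi t|\,dt=4\epsilon|A|\kappa=:\ell .
$$
Condition (\ref{weak}) says that $\ell<\pi$. The angle $\lambda$ is the geodesic distance from $G_q$ to the identity in $SU(2)=S^3$. So it has Lipschitz constant $q\ell$ in $\theta$. As it has period $1/q$,
\begin{equation}
 |\lambda(\theta,b)-\bar\lambda(b)|\le\ell/4<\pi/4                \label{disp}
\end{equation}
at every rational frequency.

Take any nonempty open set of parameters. By Lemma 1 it contains a point $(b_1,p/q)$ at which the spectrum is simple for all $\theta$, so that $\bar\lambda(b_1)\in(0,\pi)$. The possible values of $Q$ in Lemma 3 form a progression $Q_0+lq$. By (\ref{nf}) with $\zeta=0$, the eigenphases at $(b_1,P/Q)$ are
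$$\pm\big(l\bar\lambda(b_1)+{\rm const}\big)+o(1).$$
Under a nonzero rotation of $\mathbb R/\pi\Z$, every orbit has a limit point at distance at least $\pi/4$ from zero. So we can choose $(b_1,P/Q)$ in our open set with its mean angle in $(\ell/4,\pi-\ell/4)$.

Fix this frequency $P/Q$. Let $I\ni b_1$ be the maximal open interval on which $G_Q(\theta)\ne\pm1$ for all $\theta$. It exists by (\ref{disp}), and $\bar\lambda$ is analytic on it. If $\bar\lambda$ were constant on $I$, then (\ref{disp}) would keep $\lambda$ a fixed distance from $0$ and $\pi$. So $I$ would have no finite endpoint. But by (\ref{large}), $\bar\lambda$ comes arbitrarily close to $0$ at suitable large values of the bias. Hence $\bar\lambda$ is not constant, and its derivative is nonzero at points arbitrarily near $b_1$. These points are regular, which proves (ii).

For (iii), first put $\epsilon=0$ and fix $p/q$, so that $G_q$ does not depend on $\theta$. In (\ref{large}), let $\beta\to\infty$ through multiples of $2\pi$. Then $G_q(b^0+\beta v)\to e^{-iqb^0}$, locally uniformly in complex $b^0$. It follows that neither the discriminant of the characteristic polynomial, nor the Jacobian determinant of its $d-1$ nontrivial coefficients with respect to $b$, vanishes identically. Both are entire in $b$, so regular points are dense at $\epsilon=0$. A regular point stays regular under small changes of $\epsilon$, $A$ and $\Delta$. This proves the first assertion of (iii). The second follows from (i), because a residual subset of a nonempty relatively open part of a perfect set is uncountable. The Theorem is proved.

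\medskip
{\bf 9.} To conclude, a carrier with two arbitrarily weak satellites can make tunneling ergodic, as was suggested in \cite{gv}. For two levels, (\ref{xi}) replaces the twin peaks of resonant Rabi oscillations by the flat density $\xi=1$. The data of \cite{gv}, $\epsilon=0.1$ and $A\kappa\approx0.018$, give $8\epsilon A\kappa\approx0.014$, while the two wells differ in depth by about $1.9$. That regime therefore lies well inside (\ref{weak}). For nonexceptional $A$ and $\Delta$, chaotic points of the two-level model accumulate at the parametric resonance $\Omega=E_1-E_0$, $\omega=A\kappa$.

For every $d$, two frequencies and one dipole coupling give complete unitary ergodicity. This is consistent with the bound of \cite{hse}, because quasi-energy states are absent. The proof of (i) uses only that $w$ is analytic and has a single global maximum, so it also covers the bichromatic profile $\cos2\pi\tau+\epsilon\cos2\pi\theta$.

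The result has limits. It concerns finitely many levels, and for $d>2$ we have not shown that $\overline\Rr$ is the whole parameter space. The motion is ergodic but not mixing, since it has the near-revivals found in item 7. A residual set may have measure zero, and \cite{kri} suggests that this one does in weak fields. So the Theorem does not show that the particular parameter values simulated in \cite{gv} are chaotic.

\end{document}
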